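\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cp}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Universal charge correlations along walls, layers and wires in the three-dimensional Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Jancovici's universal laws for the long-range charge correlations of a classical Coulomb gas, at every inverse temperature $\beta$ and every activity. We study charge-symmetric gases that interact through the three-dimensional Coulomb potential and occupy only part of space. On the cubic lattice, the surface charge correlation along an insulating wall is asymptotic to $-1/(8\pi^2\beta r^3)$. In a layer of any thickness the charge correlation is asymptotic to $-1/(4\pi^2\beta r^3)$, and in a wire of any cross-section to $-1/(4\beta r\log^2 r)$. In the continuum, the total charges in large containers of arbitrary Lipschitz shape are asymptotically Gaussian, with covariance equal to the temperature times the capacitance matrix. The proofs use no expansion and no clustering hypothesis.
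\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2020):} 82B05, 82B20, 82B21, 31B15, 60F05.

\section{Introduction}

A plasma or an electrolyte in equilibrium is expected to look like an ideal conductor when it is observed from far away. Combined with linear response theory, this expectation determines the large-scale charge fluctuations without any reference to the density or composition of the fluid. It is, however, an assumption about the Gibbs measure, and it is least evident at low temperature, where almost all particles are bound in neutral clusters.

The consequences are most striking when the fluid does not fill space. In the bulk, correlations are expected to decay exponentially. Near an insulating wall, two charges can also interact through the empty region, where nothing screens them. Jancovici \cite{Jan82,Jan95} predicted that the resulting correlations are algebraic and universal. The same reasoning applies to fluids of restricted dimension \cite{Jan95,FJT}. In Gaussian units, it gives the following correlations at a large distance $r$:
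\begin{equation}\label{eq:laws}
-\frac{1}{8\pi^2\beta r^3}\ \ \text{(wall)},\qquad
-\frac{1}{4\pi^2\beta r^3}\ \ \text{(layer)},\qquad
-\frac{1}{4\beta r\log^2 r}\ \ \text{(wire)}.
\end{equation}
For a finite body in the grand canonical ensemble, it predicts that the variance of the total charge is the temperature times the capacitance \cite{Jan03}. In particular, the variance should grow like the cube root of the volume, a conjecture which \cite{Jan03} attributes to Lieb and Lebowitz \cite{LL}.

The existing derivations of these laws assume macroscopic electrostatics or a rate of clustering \cite{Martin}, or else are carried out in Debye--H\"uckel theory or in solvable models, such as two-dimensional plasmas at a special temperature and the mean spherical model \cite{Smith}. Rigorous work on the three-dimensional gas has concentrated on weak coupling. In that regime, Brydges \cite{Bry} and Brydges and Federbush \cite{BF} proved exponential screening in the bulk, and Kennedy \cite{Ken} proved that Debye--H\"uckel theory is asymptotically exact. The closest work to ours is that of Federbush and Kennedy \cite{FK}, who controlled the long-range forces around the outside of a ball by a cluster expansion, again at weak coupling. At general temperature, the capacitance is known to govern the free energy of an excess charge proportional to the surface area \cite{LL,GS}, which is far above the scale of fluctuations. Correlations along walls and surface charges appear in the list of open questions of Brydges and Martin \cite[Section I.A]{BM}, even for the Debye regime. To our knowledge, none of the laws \eqref{eq:laws} has been proved for the gas outside that regime.

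In this work, we prove all three laws for charge-symmetric lattice gases, at every temperature and activity (Theorems \ref{thm:wall} and \ref{thm:wire}). The results are pointwise in $r$. For the wall, the surface charge is defined by integrating the charge to a depth $r^\alpha$, for any $1/3<\alpha<1$. We also prove the capacitance law, together with a central limit theorem, for charge-symmetric continuum gases in containers of general shape (Theorem \ref{thm:clt}). Our approach is to write the charge covariance as $\beta^{-1}$ times the capacitance matrix of the occupied region, plus a remainder that involves the covariance of the sine-Gordon field. We show that this field has a finite susceptibility in layers and wires. Reflection positivity then turns this averaged information into a pointwise bound on the remainder. We emphasise that charge symmetry and the absence of hard cores are essential to the argument.

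Section \ref{sec:model} introduces the model and proves the screening bound on which everything else rests. Section \ref{sec:decay} contains the proofs of the laws \eqref{eq:laws}, and Section \ref{sec:finite} treats finite containers. Two technical lemmas are proved in the appendices.

\section{The Coulomb gas model}\label{sec:model}

In this section, we define the gas and recall its sine-Gordon representation. We then prove a variance bound which holds for every shape of the occupied region.

\subsection{Definition}

We consider two standard regularizations of the Coulomb potential. On the \emph{lattice} $X=\Z^3$, we let $L=-\Delta/(4\pi)$, where $\Delta f(x)=\sum_{|y-x|=1}(f(y)-f(x))$, and integrals over $X$ denote sums. In the \emph{continuum} $X=\R^3$, we let $L=(-\Delta+\rho^2\Delta^2)/(4\pi)$ for a fixed length $\rho>0$. In both cases, $v$ is the Green's function of $L$ that vanishes at infinity. In the continuum, $v(x)=(1-e^{-|x|/\rho})/|x|$. In both cases $v$ is positive definite, $0<v\le v(0)<\infty$ and $v(x)\sim1/|x|$ at infinity.

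A \emph{test charge} is a finite signed measure with compact support, and we identify a function with the measure of which it is the density. We write $v(g,h)=\iint v(x-y)\dd g(x)\dd h(y)$.

\begin{defn}[Charge-symmetric Coulomb gas]
Fix $\beta>0$, charges $c_1=1,c_2,\dots,c_p>0$, activities $z_1=z,z_2,\dots,z_p>0$ and a bounded measurable set $A\subset X$. A configuration consists of $n\geq0$ particles with positions $x_j\in A$, species $a_j\in\{1,\dots,p\}$ and signs $s_j=\pm1$. Its charge density and its weight are
\[
q=\sum_{j=1}^n s_jc_{a_j}\delta_{x_j}\qquad\text{and}\qquad \frac{1}{n!}\prod_{j=1}^n z_{a_j}\,e^{-\beta v(q,q)/2}.
\]
We write $\E$ for the normalized expectation, and $q(u)=\int u\dd q$.
\end{defn}

The case $p=1$ is the two-component plasma. Including the self-energies in $v(q,q)$ only rescales the activities. Since $v(q,q)\geq0$, the number of particles has all exponential moments, which justifies the differentiations below. By symmetry, $\E q(u)=0$. Throughout, $K$ denotes a constant that may change from line to line and may depend on $\beta$, $z$ and $\rho$.

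Let $\phi$ be the centred Gaussian field with covariance $\beta v$, with expectation $E_0$. In the continuum we take a continuous version. We write $\phi(g)=\int\phi\dd g$ and define the \emph{sine-Gordon} expectation by
\[
\av{F}=\frac{E_0[Fe^{I(\phi)}]}{E_0[e^{I(\phi)}]},\qquad I(\phi)=2\sum_{a=1}^p z_a\int_A\cos(c_a\phi_x)\dd x .
\]
We use the notation $\av{F;F'}=\av{FF'}-\av F\av{F'}$. For a test charge $g$, let
\[
W_g=\exp\big(-\beta v(g,q)-\tfrac12\beta v(g,g)\big).
\]
Expanding $e^{I}$ and using $E_0e^{\iu\phi(g)}=e^{-\beta v(g,g)/2}$ gives the identities
\begin{equation}\label{eq:SG}
\E W_g=\av{\cos\phi(g)},\qquad \E[W_gW_h]=e^{\beta v(g,h)}\av{\cos\phi(g+h)}.
\end{equation}
Differentiating the second identity at $g=h=0$, we find that
\begin{equation}\label{eq:cov}
\beta^2\,\E[v(g,q)v(h,q)]=\beta v(g,h)-\av{\phi(g)\phi(h)}.
\end{equation}

\subsection{A screening bound}

We begin with the correlation inequalities of Fr\"ohlich and Park \cite{FP}, which are proved by the method of Ginibre \cite{Gin}.

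\begin{lem}\label{lem:FP}
For all test charges $g$ and $h$, we have $\av{\cos\phi(g);\cos\phi(h)}\geq0$. When an activity or the set $A$ is increased, $\av{\cos\phi(g)}$ does not decrease and $\av{\phi(g)^2}$ does not increase. In particular,
\[
\av{\cos\phi(g)}\geq e^{-\beta v(g,g)/2},\qquad \av{\phi(g)^2}\le\beta v(g,g).
\]
\end{lem}

\begin{proof}
We allow the activities to be non-negative functions of position. Write two independent copies of $\phi$ as $\xi\pm\eta$, where $\xi$ and $\eta$ are independent, identically distributed Gaussian fields. The covariance in question is a positive multiple of the Gaussian expectation of
\[
\sin\xi(g)\sin\xi(h)\,\sin\eta(g)\sin\eta(h)\,\exp\Big(4\sum_a\int_A z_a\cos(c_a\xi_x)\cos(c_a\eta_x)\dd x\Big).
\]
After expanding the exponential, each term is an integral of a square. This proves the first claim. Derivatives of $\av{\cos\phi(g)}$ with respect to the activities are integrals of such covariances, so they are non-negative. Replacing $g$ by $tg$ and letting $t\to0$ gives the claim for $\av{\phi(g)^2}$. The last two bounds follow by comparison with zero activity.
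\end{proof}

The bound $\av{\phi(g)^2}\le\beta v(g,g)$ is that of a massless field. The next result shows that inside $A$ the Coulomb kernel can be replaced, essentially, by its cube. Positivity of variances in both the particle and the field representation is a familiar tool \cite{FP,FS}. Here we apply it to an observable chosen so that the terms linear in $v$ cancel, and we control the density fluctuations by averaging over the activity.

\begin{thm}\label{thm:screen}
For every bounded real function $f$ supported in $A$,
\begin{equation}\label{eq:screen}
\av{\phi(f)^2}\le\frac{2e^{2\beta v(0)}}{z}\int f^2+2\iint f(x)f(y)\big(\sinh\beta v(x-y)-\beta v(x-y)\big)\dd x\dd y .
\end{equation}
Consequently, if $f$ is supported in $A\cap D$, then
\begin{equation}\label{eq:M}
\av{\phi(f)^2}\le M(D)\int f^2,\qquad M(D):=K\Big(1+\sup_{x\in D}\int_D\frac{\dd y}{(1+|x-y|)^3}\Big),
\end{equation}
where $K$ is independent of $A$ and $D$.
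\end{thm}

\begin{proof}
By Lemma \ref{lem:FP}, $\av{\phi(f)^2}$ is at most its value for the two-component gas with any activity $\zeta\in[z/2,z]$. Until the last step, all expectations refer to this gas. We set $a_{xy}=\beta v(x-y)$, $a_0=\beta v(0)$ and
\[
m_x=\av{\cos\phi_x}\in[e^{-a_0/2},1],\qquad g=f/m,\qquad \psi=\int g(x)\sin\phi_x\dd x .
\]
We will estimate $\psi$ and $\phi(f)-\psi$ separately.

Firstly, the expansion that gave \eqref{eq:SG} also gives
\[
\E e^{tq(g)}=E_0\Big[\exp\Big(\zeta\int_A\big(e^{tg+\iu\phi}+e^{-tg-\iu\phi}\big)\Big)\Big]\Big/E_0[e^I].
\]
Taking two derivatives at $t=0$, we get $0\le\E q(g)^2=2\zeta\int g^2m-4\zeta^2\av{\psi^2}$. Hence
\begin{equation}\label{eq:psi}
\av{\psi^2}\le\frac{e^{a_0/2}}{2\zeta}\int f^2 .
\end{equation}

Secondly, let $U=-\beta v(f,q)=\partial_tW_{tf}|_{t=0}$ and $Y_x=\frac12(W_{\delta_x}-W_{-\delta_x})$. From \eqref{eq:SG}, we have
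\begin{align*}
\E U^2&=\beta v(f,f)-\av{\phi(f)^2},\\
\E[UY_x]&=\beta v(f,\delta_x)\,m_x-\av{\phi(f)\sin\phi_x},\\
\E[Y_xY_y]&=\sinh(a_{xy})\av{\cos\phi_x\cos\phi_y}-\cosh(a_{xy})\av{\sin\phi_x\sin\phi_y}.
\end{align*}
We insert these into the inequality $\E\big(U-\int g(x)Y_x\dd x\big)^2\geq0$. Since $gm=f$, the result is
\begin{align*}
\av{(\phi(f)-\psi)^2}\le{}&\iint f(x)f(y)(\sinh a_{xy}-a_{xy})+\iint g(x)g(y)\sinh(a_{xy})\av{\cos\phi_x;\cos\phi_y}\\
&-\iint g(x)g(y)(\cosh a_{xy}-1)\av{\sin\phi_x\sin\phi_y}.
\end{align*}
Denote the first integral by $R(f)$. By the Schur product theorem, the kernel $\cosh a_{xy}-1$ is positive semidefinite, and so is its product with $\av{\sin\phi_x\sin\phi_y}$. The last term can therefore be dropped. In the middle term, we use that
\[
\av{\cos\phi_x;\cos\phi_y}\geq0,\qquad \int_A\av{\cos\phi_x;\cos\phi_y}\dd y=\tfrac12\partial_\zeta m_x ,
\]
together with $|g(x)g(y)|\le\frac12e^{a_0}(f(x)^2+f(y)^2)$. This gives
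\begin{equation}\label{eq:diff}
\av{(\phi(f)-\psi)^2}\le R(f)+\tfrac12e^{a_0}\sinh a_0\int f(x)^2\,\partial_\zeta m_x\dd x .
\end{equation}

Combining \eqref{eq:psi} and \eqref{eq:diff}, the variance in the original gas is at most
\[
2R(f)+e^{a_0}\sinh a_0\int f(x)^2\,\partial_\zeta m_x\dd x+\frac{2e^{a_0/2}}{z}\int f^2
\]
for every $\zeta\in[z/2,z]$. We now average over $\zeta$. As $0\le m_x\le1$, the average of $\partial_\zeta m_x$ is at most $2/z$. Since $e^{a_0}\sinh a_0+e^{a_0/2}\le e^{2a_0}$, we obtain \eqref{eq:screen}. Finally, $0\le\sinh\beta v(x)-\beta v(x)\le K(1+|x|)^{-3}$, so \eqref{eq:M} follows from the Schur test.
\end{proof}

\begin{rmk}
The constant $M(D)$ is finite when $D$ is an infinite wire or an infinite layer. It is $O(\log h)$ for a layer of thickness $h\geq2$, and for a set of diameter $h\ge2$.
\end{rmk}

\section{Decay of charge correlations}\label{sec:decay}

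In this section we work on the lattice, and the gas occupies a set $A=\Z^d\times B$. There are three cases:
\begin{itemize}
\item $d=2$ and $B=\{0,1,2,\dots\}$, corresponding to a \emph{wall};
\item $d=2$ and $B=\{0,\dots,T-1\}$ with $T\geq1$, corresponding to a \emph{layer};
\item $d=1$ and $B\subset\Z^2$ finite and non-empty, corresponding to a \emph{wire}.
\end{itemize}

\subsection{Reduction to the capacitance matrix}

We first pass to infinite volume, as in \cite{FP}. For a finite set $A'\subset A$, let $G_{A'}(x,y)=\av{\phi_x\phi_y}$ and $S_{A'}(x,y)=\E[q_xq_y]$ be the covariances for the gas in $A'$. By Lemma \ref{lem:FP}, the quadratic form of $G_{A'}$ decreases as $A'$ increases. Therefore, as $A'\uparrow A$, it converges entrywise to a kernel $G$ which does not depend on the exhaustion. This kernel is invariant under the lattice symmetries of $A$, satisfies $|G|\le\beta v(0)$ and inherits the bound \eqref{eq:M}. Since $q=L(v*q)$, equation \eqref{eq:cov} shows that
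\begin{equation}\label{eq:LL}
\beta^2S_{A'}=L(\beta v-G_{A'})L .
\end{equation}
The operator $L$ has finite range, so $S_{A'}$ also converges. Its limit $S$ is the \emph{charge correlation function} of the gas in $A$.

\begin{defn}[Capacitance matrix]
For $y\in A$, let $h_y(x)$ be the probability that the simple random walk started at $x$ first visits $A$ at $y$, where time zero counts as a visit. The capacitance matrix of $A$ is
\[
\Cp(x,y)=(Lh_y)(x),\qquad x,y\in A .
\]
\end{defn}

Thus, $\Cp(x,y)$ is the charge on $x$ when $y$ is held at unit potential and the rest of $A$ is grounded. Observe that $\sum_y|\Cp(x,y)|\le3/\pi$. We will compute $\Cp$ through its Floquet transform, as is done for chains and screens of resonators in \cite{ADH}. For the corresponding matrices of arrays of spheres, two-sided bounds of orders $r^{-3}$ and $r^{-1}\log^{-2}r$ were proved in \cite{AT}.

\begin{lem}\label{lem:S}
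As kernels on $A\times A$, we have $\Cp v=\mathrm{Id}$, $\Cp$ is symmetric, and
\begin{equation}\label{eq:S}
S=\beta^{-1}\Cp-\beta^{-2}\,\Cp\, G\,\Cp .
\end{equation}
\end{lem}

\begin{proof}
In each of the three cases, the walk reaches $A$ almost surely. If $F$ is bounded on $\Z^3$ and harmonic outside $A$, then $F=\sum_{y\in A}F(y)h_y$ by optional stopping. Hence $LF=\Cp(F|_A)$ on $A$. Taking $F=v(\cdot-y)$ with $y\in A$ gives $\Cp v=\mathrm{Id}$. It follows that $\Cp^\top=\Cp v\Cp^\top$ is symmetric.

The potential $v*q$ is harmonic outside $A$. By \eqref{eq:cov}, the bounded kernel $\beta v-G$ is therefore harmonic outside $A$ in each variable. In the limit of \eqref{eq:LL} we may then replace both factors $L$ by $\Cp$, which gives \eqref{eq:S}.
\end{proof}

The first term in \eqref{eq:S} is the prediction of macroscopic electrostatics, and we must show that the second one decays faster. For finitely supported real functions $u,u'$ on $B$ and for $x\in\Z^d$, we define
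\[
\gamma_{u,u'}(x)=\sum_{s,t\in B}u(s)u'(t)\,G\big((x,s),(0,t)\big),\qquad
S_u(x)=\sum_{s,t\in B}u(s)u(t)\,S\big((x,s),(0,t)\big).
\]
By the symmetry $x\mapsto-x$, the function $\gamma_{u,u'}$ is even, and $\gamma_{u,u'}=\gamma_{u',u}$. We write $\|\cdot\|$ for the $\ell^2$ norm, $\nabla_i$ for the forward differences on $\Z^d$ and $\widehat\gamma(k)=\sum_x\gamma(x)e^{-\iu k\cdot x}$. The following consequence of Theorem \ref{thm:screen} is proved in Appendix \ref{app:RP}.

\begin{lem}\label{lem:reg}
Let $u,u'$ be supported in a finite set $B'\subset B$. Put $\gamma=\gamma_{u,u'}$ and $M'=M(\Z^d\times B')\|u\|\|u'\|$. Then:
\begin{itemize}
\item[(i)] $\sum_x|\gamma(x)|\le M'$;
\item[(ii)] if $d=2$, then $|\gamma(x)|\le KM'(1+|x|)^{-2}$ and $|\nabla_i\nabla_j\gamma(x)|\le KM'(1+|x|)^{-4}$ for $i,j=1,2$;
\item[(iii)] if $d=1$, then $\widehat\gamma$ is $C^2$ on $(0,\pi]$ and $k^j\widehat\gamma^{(j)}(k)\to0$ as $k\to0$, for $j=1,2$.
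\end{itemize}
\end{lem}

\subsection{Walls and layers}

Let $\Lambda$ be the convolution kernel of $-\Delta$ on $\Z^2$. Let $\Pi(x)$ be the probability that the walk started at $(0,0,-1)$ first meets $\Z^2\times\{0\}$ at $(x,0)$, and put $N=\delta_0-\Pi$. The kernel $N$ describes the coupling through one empty half-space. We need the following properties, which are proved in Appendix \ref{app:N}.

\begin{lem}\label{lem:N}
The kernel $N$ is even and summable, and it satisfies
\begin{equation}\label{eq:N}
N*N=\Lambda-\Lambda*N,\qquad N(x)=-\frac{1}{2\pi|x|^3}+O(|x|^{-4}).
\end{equation}
Moreover, if $\gamma$ satisfies the bounds (i) and (ii) of Lemma \ref{lem:reg}, then for $x\ne0$
\[
|N*\gamma(x)|\le KM'|x|^{-3},\qquad|\Lambda*N*\gamma(x)|\le KM'|x|^{-4}.
\]
\end{lem}

The first identity in \eqref{eq:N} says that two passages through the vacuum amount to a second difference. This is why the remainder in \eqref{eq:S} is of lower order. We can now prove our main result.

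\begin{thm}\label{thm:wall}
Let the inverse temperature, the charges and the activities be arbitrary.
\begin{itemize}
\item[(i)] For a layer of any thickness $T$, the correlation of the charge per unit area satisfies
\[
S_{\one}(x)=-\frac{1}{4\pi^2\beta|x|^3}+O(|x|^{-4})\qquad\text{as }|x|\to\infty .
\]
\item[(ii)] For the wall, fix a compactly supported $\omega\in C^2([0,\infty))$ with $\omega(0)=1$ and $\omega'(0)=0$, and let $w_h(t)=\omega(t/h)$. There is a constant $K_\omega$ such that, for all $h\geq2$ and $|x|\geq2$,
\[
\Big|S_{w_h}(x)+\frac{1}{8\pi^2\beta|x|^3}\Big|\le K_\omega\log h\,\Big(\frac{h}{|x|^4}+\frac{1}{h^3|x|^2}\Big).
\]
In particular, if $h=|x|^\alpha$ with $1/3<\alpha<1$, then $S_{w_h}(x)\sim-1/(8\pi^2\beta|x|^3)$.
\end{itemize}
\end{thm}

\begin{proof}
For $t\in B$, let $b(t)$ be the number of neighbours of $t$ in $\Z\setminus B$. The number of faces of $A$ is $\nu=\sum_tb(t)$, which is $2$ for a layer and $1$ for the wall. Let $w$ be a finitely supported function on $B$ that equals $1$ on the support of $b$, and set
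\[
u(t)=\sum_{t'\in B,\ |t'-t|=1}\big(w(t)-w(t')\big).
\]
We separate the neighbours of a site into horizontal ones, vertical ones in $A$ and those outside $A$. The definition of $\Cp$ then gives
\[
4\pi\,\Cp(\delta_0\otimes w)=\Lambda\otimes w+\delta_0\otimes u+N\otimes b .
\]
The first two terms vanish when $r:=|x|\geq2$. By Lemma \ref{lem:S}, for such $x$ we have
\[
S_w(x)=\frac{\nu N(x)}{4\pi\beta}-\frac{\mathcal R(x)}{(4\pi\beta)^2},
\]
where, using $N*N=\Lambda-\Lambda*N$,
\[
\mathcal R=\Lambda*\Lambda*\gamma_{w,w}+2\Lambda*\gamma_{w,u}+2\Lambda*N*\gamma_{w,b}+(\Lambda-\Lambda*N)*\gamma_{b,b}+2N*\gamma_{u,b}+\gamma_{u,u}.
\]
Let $B'$ be a finite interval containing the supports of $w$ and $u$, and let $M=M(\Z^2\times B')$. Convolution with $\Lambda$ is a sum of second differences. Moreover, $\|u\|\le4\|w\|$ and $\|b\|\le2\le2\|w\|$. By Lemmas \ref{lem:reg} and \ref{lem:N}, the first four terms of $\mathcal R$ are bounded by $KM\|w\|^2r^{-4}$, the fifth by $KM\|u\|r^{-3}$ and the sixth by $KM\|u\|^2r^{-2}$. Since $2\|u\|r^{-3}\le r^{-4}+\|u\|^2r^{-2}$, we conclude from \eqref{eq:N} that
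\[
\Big|S_w(x)+\frac{\nu}{8\pi^2\beta r^3}\Big|\le KM\Big(\frac{\|w\|^2}{r^4}+\frac{\|u\|^2}{r^2}\Big).
\]
For a layer we take $w=\one$, so that $u=0$, and this proves (i). For the wall we take $w=w_h$. Then $u=O(h^{-2})$ on $O(h)$ sites and vanishes elsewhere. Hence $\|w\|^2=O(h)$, $\|u\|^2=O(h^{-3})$ and $M=O(\log h)$, which proves (ii).
\end{proof}

\begin{rmk}
The amplitudes depend only on the temperature, whereas the error terms depend on the activity. This is unavoidable, since $S$ tends to zero with the activities. At low density, the laws therefore set in only at very large distances.
\end{rmk}

\subsection{Wires}

For a wire, the remainder in \eqref{eq:S} is smaller than the main term only by a logarithm in Fourier space, so we compare the derivatives of the two symbols.

\begin{thm}\label{thm:wire}
For a wire of any cross-section, and for arbitrary inverse temperature, charges and activities, the correlation of the charge per unit length satisfies
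\[
S_{\one}(n)\sim-\frac{1}{4\beta|n|\log^2|n|}\qquad\text{as }|n|\to\infty .
\]
\end{thm}

\begin{proof}
Taking the Fourier transform along the wire turns $v$, $\Cp$ and $G$ into real symmetric matrices indexed by $B$, which are even functions of $k$. With $\lambda=2-2\cos k$, we have
\[
\widehat v_{st}(k)=4\pi\int_0^\infty e^{-\lambda\tau}p_\tau(s-t)\dd\tau ,
\]
where $p_\tau$ is the kernel of $e^{\tau\Delta}$ on $\Z^2$. Lemma \ref{lem:S} shows that $\widehat\Cp(k)=\widehat v(k)^{-1}$ for $k\neq0$. In particular, $\widehat\Cp$ is smooth on $(0,\pi]$.

For fixed $s$, we have $4\pi p_\tau(s)=\tau^{-1}\chi_{[1,\infty)}(\tau)+O((1+\tau)^{-2})$. The integral $\int_1^\infty e^{-\lambda\tau}\tau^{-1}\dd\tau$ equals $-\log\lambda$ plus an entire function of $\lambda$. Also, $\int_0^\infty(\lambda\tau)^je^{-\lambda\tau}(1+\tau)^{-2}\dd\tau=O(\lambda^{1/2})$ for $j=1,2$. Consequently, as $k\downarrow0$,
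\[
\widehat v(k)=\ell(k)\one\one^\top+P(k),\qquad\ell(k)=2\log(1/k),
\]
where $P$ is continuous at $0$ and $k^jP^{(j)}(k)=O(k)$ for $j=1,2$. Since $-\Delta\le12$ on $\Z^3$, we have $\widehat v(k)\geq\pi/3$, so $P(0)$ is positive definite on $\one^\perp$. We can therefore choose $\ell_0$ such that $P_1=P+\ell_0\one\one^\top$ is positive definite for small $k$. Define
\[
\mathbf p=\frac{P_1^{-1}\one}{\one^\top P_1^{-1}\one},\qquad c=\frac{1}{\one^\top P_1^{-1}\one}-\ell_0 .
\]
Then $\one^\top\mathbf p=1$ and $\widehat v\,\mathbf p=(\ell+c)\one$. Hence $\widehat\Cp\one=\mathbf p/(\ell+c)$, and \eqref{eq:S} becomes
\[
F(k):=\widehat{S_{\one}}(k)=\frac{1}{\beta(\ell+c)}-\frac{Q}{\beta^2(\ell+c)^2},\qquad Q=\mathbf p^\top\widehat G\,\mathbf p .
\]
By Lemma \ref{lem:reg}, the functions $c$ and $Q$ are bounded, and $k^jc^{(j)}$ and $k^jQ^{(j)}$ tend to zero for $j=1,2$. It follows that
\begin{equation}\label{eq:F}
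F'(k)=\frac{1+o(1)}{2\beta k\log^2k},\qquad F''(k)=O\Big(\frac{1}{k^2\log^2k}\Big)\qquad\text{as }k\downarrow0 .
\end{equation}
Moreover, $F$ is continuous on $[0,\pi]$ and $C^2$ on $(0,\pi]$. For $n>0$, an integration by parts gives
\[
S_{\one}(n)=-\frac{1}{\pi n}\int_0^\pi F'(k)\sin(nk)\dd k .
\]
Fix $J\geq1$. By \eqref{eq:F} and dominated convergence,
\[
\log^2n\int_0^{J/n}F'(k)\sin(nk)\dd k\longrightarrow\frac{1}{2\beta}\int_0^J\frac{\sin s}{s}\dd s .
\]
On $[J/n,\pi]$ we integrate by parts once more, and split the integral of $|F''|$ at $k=n^{-1/2}$. This bounds the remaining integral by $O(J^{-1}\log^{-2}n)+O(n^{-1/2})$, with constants independent of $J$. Letting $n\to\infty$ and then $J\to\infty$, we find that $n\log^2n\,S_{\one}(n)\to-\frac1\pi\cdot\frac1{2\beta}\cdot\frac\pi2=-\frac{1}{4\beta}$.
\end{proof}

\section{Charge fluctuations in finite containers}\label{sec:finite}

For smoothed observables, Theorem \ref{thm:screen} is sufficient by itself, and we need neither a lattice nor any symmetry of the container. In this section we work in the continuum. Let $\Omega_1,\dots,\Omega_n$ be bounded Lipschitz domains with disjoint closures, let $\Omega$ be their union, and let the gas occupy $A=R\Omega$.

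We write $\mathcal D(w)=\frac1{4\pi}\int|\nabla w|^2$, and let $\dot H^1$ be the completion of $C_c^\infty(\R^3)$ in this norm. For a real function $u\in C_c^\infty(\R^3)$, we define
\[
\mathcal C(u)=\min\{\mathcal D(w):w\in\dot H^1,\ w=u\text{ a.e.\ in }\Omega\}.
\]
When $u$ equals a constant $t_i$ on each $\Omega_i$, we have $\mathcal C(u)=\sum_{i,j}C_{ij}t_it_j$, where $(C_{ij})$ is the classical capacitance matrix of the conductors $\Omega_i$.

\begin{thm}\label{thm:clt}
Let the inverse temperature, the charges and the activities be arbitrary. For $u\in C_c^\infty(\R^3)$, set $u_R(x)=R^{-1/2}u(x/R)$. Then, for every $t\in\R$,
\[
\lim_{R\to\infty}\E e^{tq(u_R)}=\exp\Big(\frac{t^2\mathcal C(u)}{2\beta}\Big).
\]
In particular, if $Q_i$ is the total charge in $R\Omega_i$, then $R^{-1/2}(Q_1,\dots,Q_n)$ converges in law, and with all moments, to a centred Gaussian vector with covariance $\beta^{-1}(C_{ij})$.
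\end{thm}

\begin{proof}
Let $Z\subset\dot H^1$ be the subspace of functions that vanish a.e.\ in $\Omega$, and let $u^*$ be the minimizer in the definition of $\mathcal C(u)$. Then $u^*-u\in Z$ and $u^*\in Z^\perp$. Fix $\varepsilon>0$. Since $\Omega$ is Lipschitz, $C_c^\infty(\R^3\setminus\overline\Omega)$ is dense in $Z$. Hence there is $\tilde u\in C_c^\infty(\R^3)$ with $\tilde u=u$ on $\Omega$ and $\mathcal D(\tilde u-u^*)<\varepsilon^2$.

For $\sigma\in C_c^\infty(\Omega)$, let $U^\sigma=\sigma*|x|^{-1}$. The inner product of $U^\sigma$ with $w\in\dot H^1$ is $\int\sigma w$. The orthogonal complement of these potentials is therefore $Z$, so they are dense in $Z^\perp$. We choose $\sigma$ with $\mathcal D(U^\sigma-u^*)<\varepsilon^2$.

We have $q(u_R)=q(\tilde u_R)=v(L\tilde u_R,q)$. Applying \eqref{eq:SG} to $g=-t\beta^{-1}L\tilde u_R$ gives
\begin{equation}\label{eq:mgf}
\E e^{tq(u_R)}=\exp\Big(\frac{t^2}{2\beta}\int\tilde u_RL\tilde u_R\Big)\Big\langle\cos\frac{t\,\phi(L\tilde u_R)}{\beta}\Big\rangle,\qquad\int\tilde u_RL\tilde u_R=\mathcal D(\tilde u)+O(R^{-2}).
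\end{equation}
Let $\sigma_R(x)=R^{-5/2}\sigma(x/R)$, which is supported in $A$. By Theorem \ref{thm:screen},
\[
\av{\phi(\sigma_R)^2}=O(R^{-2}\log R).
\]
Next, $v\le|x|^{-1}$ in the sense of quadratic forms, and the Coulomb energy is invariant under the scaling $\sigma\mapsto\sigma_R$. By Lemma \ref{lem:FP}, we then have
\[
\limsup_{R\to\infty}\,\av{\phi(L\tilde u_R-\sigma_R)^2}\le\beta\,\mathcal D(\tilde u-U^\sigma)\le4\beta\varepsilon^2 .
\]
It follows that the last factor in the first identity of \eqref{eq:mgf} is at most $1$ and has lower limit at least $1-2t^2\varepsilon^2/\beta$. Since $\mathcal D(\tilde u)\to\mathcal C(u)$ as $\varepsilon\to0$, this proves the first claim. The second follows by taking $u=t_i$ on $\Omega_i$.
\end{proof}

\begin{rmk}
For a single container, Theorem \ref{thm:clt} gives $\E Q^2\sim\beta^{-1}R\operatorname{Cap}(\Omega)$, which is the law predicted in \cite{Jan03}. For general $u$, the form $\mathcal C(u)$ is the sum of a local term $\frac1{4\pi}\int_\Omega|\nabla u|^2$ and the exterior energy $\frac1{4\pi}\int_{\R^3\setminus\Omega}|\nabla u^*|^2$. The latter is the smoothed form of the surface charge correlation predicted in \cite{Jan95} for a wall of arbitrary shape.
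\end{rmk}

\section{Concluding remarks}

We have shown that, to leading order at large distances, the charge covariance of a charge-symmetric Coulomb gas is the temperature times the capacitance matrix of the region it occupies. This holds for all values of the parameters. The algebraic tails in \eqref{eq:laws} are those of the capacitance coefficients, and come from the coupling through empty space. In particular, a layer or a wire of such a gas responds as a conductor at every positive temperature, in contrast with the two-dimensional logarithmic gas, which has an insulating phase.

Several questions are not settled here. For the wall, \cite{Jan82} also predicts that $|x|^3S((x,s),(0,t))$ has a limit for fixed depths $s$ and $t$. We have obtained the universal amplitude, but not this non-universal depth profile, which would require stronger decay of $G$ than Lemma \ref{lem:reg} provides. Our pointwise results rely on reflection positivity, and so in the continuum we have only the smoothed statement of Theorem \ref{thm:clt}. Finally, Lemma \ref{lem:FP} is not available for hard cores or for asymmetric mixtures, and these cases need a different argument.

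\appendix

\section{Regularity from reflection positivity}\label{app:RP}

In this appendix, we prove Lemma \ref{lem:reg}. The use of monotonicity and of a spectral representation to bound differences of a two-point function follows \cite{ADC}. We combine the axial and the diagonal reflections in order to reach second differences.

\begin{lem}\label{lem:RP}
Let $\theta$ be the reflection of $\Z^3$ in a plane $\{x_i=a\}$ with $2a\in\Z$, or in a plane $\{x_1\pm x_2=a\}$ with $a\in\Z$, and suppose that $\theta A=A$. Let $H$ be one of the two closed half-spaces bounded by this plane. Then:
\begin{itemize}
\item[(a)] $G(x,y)\geq0$ for all $x,y$;
\item[(b)] $G(x,y)\geq G(x,\theta y)$ for $x,y\in H$;
\item[(c)] $\sum_{x,y}f(x)f(y)G(\theta x,y)\geq0$ for every finitely supported real $f$ on $H$.
\end{itemize}
\end{lem}

\begin{proof}
We replace $A$ by a finite $\theta$-invariant subset, and the Gaussian field by the field with zero boundary values outside a larger finite $\theta$-invariant set. The kernel $G$ is recovered by removing these two cut-offs in turn, starting with the second. With the cut-offs, the density of $\phi$ is proportional to $\exp(-\frac1{2\beta}\sum\phi L\phi+I(\phi))$. This is a nearest-neighbour ferromagnet whose single-site weights are even and $\theta$-invariant. Then (a) is the first Griffiths inequality \cite{Gin}, and (c) is reflection positivity through sites or bonds \cite{FILS}. Statement (b) is the inequality of Messager and Miracle-Sol\'e \cite{MMS,Heg}. Indeed, conditionally on the sums $\phi_x+\phi_{\theta x}$, the differences $\phi_x-\phi_{\theta x}$ for $x\in H$ form a ferromagnet with even single-site weights, so their two-point function is non-negative.
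\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
By scaling and polarization, it suffices to consider $\gamma=\gamma_{u,u}$ with $\|u\|=1$. We write $M=M(\Z^d\times B')$.

\emph{Summability and decay.} By (a), $|\gamma|\le\gamma_+:=\gamma_{|u|,|u|}$. We apply \eqref{eq:M} to $f=\chi_V\otimes|u|$, where $V\subset\Z^d$ is a cube, divide by $|V|$ and let $V\uparrow\Z^d$. This gives $\sum_x\gamma_+(x)\le M$, which is (i).

Let $d=2$. The function $\gamma_+$ has the symmetries of the square. By (b), it is non-increasing in $|x_1|$ and in $|x_2|$, and $\gamma_+(x_1+1,x_2-1)\le\gamma_+(x_1,x_2)$ when $x_1\geq x_2$. Hence
\[
\gamma_+(x)\le\gamma_+(|x|_\infty,0)\le\gamma_+(y)\qquad\text{whenever }|y|_1\le|x|_\infty .
\]
Averaging over these $y$ gives
\begin{equation}\label{eq:decay}
|\gamma(x)|\le KM(1+|x|)^{-2}.
\end{equation}

\emph{Transfer operators.} Still for $d=2$, let $e=(1,0)$ or $e=(1,1)$, and let $\theta$ be the reflection in the line $e^\perp$. On finitely supported functions on $\{x\in\Z^2:x\cdot e\geq0\}$, the form
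\[
[f,f']=\sum_{x,y}\overline{f(x)}f'(y)\,\gamma(y-\theta x)
\]
is positive semidefinite by (c). The translation $\mathsf T$ by $e$ is symmetric for this form. It is non-negative, by (c) for the reflection $x\mapsto\theta x-e$. It is a contraction, by iterating the Cauchy--Schwarz inequality and using that $\gamma$ is bounded. It therefore defines an operator $0\le\mathsf T\le1$ on the associated Hilbert space, and
\begin{equation}\label{eq:T}
0\le\mathsf T^j(1-\mathsf T)^2\le Kj^{-2}\,\mathsf T^{\lfloor j/2\rfloor},\qquad j\geq1 .
\end{equation}
For $e=(1,0)$, the translation by $(0,1)$ is a unitary operator that commutes with $\mathsf T$. The joint spectral theorem gives a finite positive measure $\mu$ on $[0,1]\times[-\pi,\pi]$ such that
\begin{equation}\label{eq:spec}
\gamma(n,m)=\int t^ne^{\iu m\vartheta}\dd\mu(t,\vartheta),\qquad n\geq0 .
\end{equation}

\emph{Second differences.} Let $n\geq10$. From \eqref{eq:decay} and \eqref{eq:T}, we have
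\begin{equation}\label{eq:axial}
\int t^{n-1}(1-t)^2\dd\mu\le KMn^{-4}.
\end{equation}
We now take $e=(1,1)$, $j=\lfloor n/2\rfloor-1$ and $y=(n,0)-(j+1)e$, so that $y\cdot e\in\{0,1\}$. Then
\[
\Theta:=\gamma(n+1,1)-2\gamma(n,0)+\gamma(n-1,-1)=[\delta_0,\mathsf T^j(1-\mathsf T)^2\delta_y].
\]
Observe that $[\delta_0,\mathsf T^i\delta_0]=\gamma(ie)$ and $[\delta_y,\mathsf T^i\delta_y]=\gamma((i+y\cdot e)e)$. The Cauchy--Schwarz inequality, \eqref{eq:T} and \eqref{eq:decay} therefore give $|\Theta|\le KMn^{-4}$. On the other hand, $\gamma$ is real, so \eqref{eq:spec} shows that
\[
\Theta=\int t^{n-1}\big((1-t)^2-(1+t^2)(1-\cos\vartheta)\big)\dd\mu .
\]
Together with \eqref{eq:axial}, this yields
\[
\int t^n\big(|1-t|^2+|1-e^{\iu\vartheta}|^2\big)\dd\mu\le KMn^{-4}.
\]
In \eqref{eq:spec}, the differences $\nabla_1$ and $\nabla_2$ multiply the integrand by $t-1$ and $e^{\iu\vartheta}-1$. Thus every second difference of $\gamma$ at $(n,m)$ is bounded by $KMn^{-4}$, uniformly in $m$. By the symmetries of the square, this proves (ii) for large $|x|$. For bounded $|x|$, it follows from (i).

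\emph{Wires.} For $d=1$, the same construction gives $\gamma(n)=\int_{[0,1]}t^{|n|}\dd\mu(t)$. By (i), $\mu$ has no mass at $1$, and
\[
\widehat\gamma(k)=\int\mathcal P_t(k)\dd\mu(t),\qquad\mathcal P_t(k)=\frac{1-t^2}{(1-t)^2+2t(1-\cos k)},\qquad\int\mathcal P_t(0)\dd\mu(t)\le M .
\]
For $j=1,2$ and $0<k\le\pi$, applying $k^j\partial_k^j$ to the denominator gives at most a constant times the denominator. Hence $|k^j\mathcal P_t^{(j)}(k)|\le K\mathcal P_t(0)$. For each $t<1$, the left-hand side tends to zero as $k\to0$. Dominated convergence now gives (iii).
\end{proof}

\section{The half-space kernel}\label{app:N}

\begin{proof}[Proof of Lemma \ref{lem:N}]
Since $\Pi$ is an even probability distribution, $N$ is even, $\sum|N|\le2$ and $\sum N=0$. Let $\lambda=\widehat\Lambda(k)=4-2\cos k_1-2\cos k_2$. The hitting distribution from distance $t$ has Fourier transform $\widehat\Pi^t$, so harmonicity gives $(2+\lambda)\widehat\Pi=1+\widehat\Pi^2$. Equivalently, $\widehat N^2=\lambda(1-\widehat N)$, which is the first identity in \eqref{eq:N}. As $|\widehat\Pi|\le1$, the relevant root is
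\[
\widehat N=\sqrt{\lambda+\lambda^2/4}-\lambda/2 .
\]
This function is smooth on the torus away from $0$. Near $0$ it equals $|k|-\lambda/2+m(k)$, where $|\partial^\alpha m(k)|\le K_\alpha|k|^{3-|\alpha|}$ for all multi-indices $\alpha$. After multiplication by a smooth cut-off, the term $|k|$ contributes $-1/(2\pi|x|^3)$ to $N(x)$, up to a rapidly decaying error. By a dyadic decomposition, $m$ contributes $O(|x|^{-5})$, and the smooth terms decay rapidly. This proves \eqref{eq:N}.

For the remaining bounds, we may assume that $M'=1$ and that $r=|x|$ is large. Let $\chi$ be a smooth radial function with values in $[0,1]$, which equals $1$ for $|y|\le1/4$ and $0$ for $|y|\geq1/2$. We write $N=N_1+N_2$ with $N_1=\chi(\cdot/r)N$. By \eqref{eq:N},
\[
\sup|N_2|\le Kr^{-3},\qquad\sup|\Lambda*N_2|\le Kr^{-4},\qquad\Big|\sum N_1\Big|=\Big|\sum N_2\Big|\le Kr^{-1}.
\]
Since $\sum|\gamma|\le1$, we get $|N_2*\gamma|\le Kr^{-3}$ and $|\Lambda*N_2*\gamma|\le Kr^{-4}$.

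For $y$ in the support of $N_1$ we have $|\Lambda*\gamma(x-y)|\le Kr^{-4}$, so $|\Lambda*N_1*\gamma(x)|\le Kr^{-4}$. Finally, as $N_1$ is even,
\[
N_1*\gamma(x)=\gamma(x)\sum_yN_1(y)+\frac12\sum_yN_1(y)\big(\gamma(x+y)-2\gamma(x)+\gamma(x-y)\big).
\]
The first term is $O(r^{-3})$. The bracket in the second is a sum of $|y|_1^2$ second differences of $\gamma$, taken at points within distance $|y|+O(1)$ of $x$. The second term is thus at most $Kr^{-4}\sum_{0<|y|\le r/2}|y|^{-1}\le Kr^{-3}$, which completes the proof.
\end{proof}

\end{document}
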